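\documentclass[11pt]{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\Rt}{\widetilde{\mathcal{R}}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator*{\Res}{Res}

\title{\bf An Elementary Proof of the Structure Theorem for\\
Genus Two Quasi-Siegel Modular Forms}
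\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Ruan, Zhang and Zhou on the
differential ring of quasi-Siegel modular forms of genus two. It uses the
transformation laws of periods and theta functions and a product of three
unipotent matrices, and it yields equalities of rings. We then treat their
application to the Gromov-Witten potentials of the resolution of $\C^3/\Z_6$.
These are quasi-Jacobi and quasi-modular forms of level six whose coefficients
depend on one further parameter, and we show that this parameter cannot be
removed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Elliptic modular forms become closed under differentiation once the Eisenstein
series $E_2$ is adjoined \cite{KZ}, and many Gromov-Witten (GW) potentials are
expressed in terms of the resulting ring. Ruan, Zhang and Zhou \cite{RZZ}
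carried this picture over to genus two. Building on work of Bertrand and
Zudilin \cite{BZ}, they described the differential ring of Siegel modular
functions in three ways: by derivatives of order at most two, by periods and
quasi-periods, and by an odd theta function. They applied the result to a toric
Calabi-Yau threefold with a mirror curve of genus two.

The main aim of this paper is to reduce their structure theorem to a few
computations with $2\times2$ matrices. We also give a direct proof of the
application, whose statement turns out to need a correction.

\subsection{The differential ring}

Let $\HH$ be the Siegel upper half-space of genus two, let
$\Gamma<\Sp_4(\Z)$ be a torsion-free congruence subgroup, and let $K$ be the
function field of $S=\Gamma\backslash\HH$. Fix a transcendence basis
$t=(t_1,t_2,t_3)$ of $K$ over $\C$, with Jacobian
\[
\Delta=\det\frac{\pa(t_1,t_2,t_3)}{\pa(\tau_{11},\tau_{12},\tau_{22})}\,.
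\]
Let $\D$ be the ring generated by $K$ and the $\tau$-derivatives of all orders
of its elements. Adjoining a matrix to a ring will mean adjoining its entries.

Let $\mathcal V$ be the first de Rham cohomology bundle of the universal
Abelian surface over $S$, and $\underline\omega\subset\mathcal V$ the subbundle
of holomorphic differentials. The \emph{coordinates} of a section $\nu$ of
$\mathcal V$ are $\Pi_A(\nu)$ and $\Pi_B(\nu)-\tau\Pi_A(\nu)$, where $\Pi_A$
and $\Pi_B$ denote integration over the $A$- and $B$-cycles.

\begin{dfn}[\cite{RZZ}]
Let $R$ be the ring generated by the meromorphic scalar-valued modular forms
for $\Gamma$.\footnote{One may also allow inhomogeneous denominators in $R$.
This localizes the rings below and leaves their fraction fields unchanged.}
The ring $\RR$ of \emph{modular forms} is generated over $R$ by the coordinates
of the rational sections of $\underline\omega$. The ring $\Rt$ of
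\emph{quasi-modular forms} is generated over $R$ by those of the rational
sections of $\mathcal V$.
\end{dfn}

Choose a rational symplectic frame $(\omega,\eta)$ of $\mathcal V$ in which
$\omega=(\omega_1,\omega_2)$ spans $\underline\omega$, and put
\[
P=\Pi_A(\omega)\,,\qquad Q=\Pi_A(\eta)\,.
\]
We write $\RR^{\ev}$ and $\Rt^{\ev}$ for the $R$-spans of the monomials of even
degree in the entries of $P$ and of $(P,Q)$, respectively.

For an odd theta characteristic $\delta$, let $T_\delta(z)$ be the degree zero
term of the Hessian of $\log\vartheta_\delta$, that is, the coefficient of
$\epsilon^0$ in $(\pa_z^2\log\vartheta_\delta)(\epsilon z,\tau)$. It depends on
$\tau$ and on the direction of $z\in\C^2$.

\begin{thm}[{\cite[Theorem 1.5]{RZZ}, \cite{BZ}}]\label{thmmain}
The following statements hold.
\begin{enumerate}
\item The ring $\D[\Delta^{-1}]$ and the fraction field of $\D$ are stable
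under $\pa_t$. This field has transcendence degree $10$ over $\C$.

\item One has $\D[\Delta^{-1}]=K[\pa_\tau t,\pa_\tau^2t,\Delta^{-1}]$. The ring
$K[\pa_\tau t]$ is contained in $\RR$. The second derivatives $\pa^2_\tau t$
lie in $\Rt$, and not all of them lie in $\RR$.

\item One has $\RR=K[P,1/\det P]$, $\Rt=K[P,Q,1/\det P]$ and
\[
\D[\Delta^{-1}]=\Rt^{\ev}\,.
\]
In particular $\Rt$ is a finite module over $\D[\Delta^{-1}]$. The ideal of
relations over $K$ among the entries of $P$ and $Q$ is generated by
$PQ^t=QP^t$. For $\gamma=(a,b;c,d)\in\Gamma$,
\begin{equation}\label{eqnPQ}
P(\gamma\tau)=(c\tau+d)P\,,\qquad
Q(\gamma\tau)=(c\tau+d)Q+2\pi i\,cP^{-t}\,,
\end{equation}
where the last term comes from the Legendre relation.

\item Suppose that $\Gamma<\Gamma(2)$. For every odd $\delta$, and for
$z=P^{-t}v$ with $v\in\C^2$ outside finitely many lines,
\[
\D[\Delta^{-1}]=K\big[\,\pa_\tau\log f\ (f\in K^\times),\ T_\delta(z),\
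\Delta^{-1}\big]\,.
\]
If $z$ is instead any nonzero constant vector, the two sides have the same
fraction field.
\end{enumerate}
\end{thm}

Shrinking $\Gamma$ replaces $K$ by a finite extension $K'$ and $\D$ by $K'\D$.
Hence for an arbitrary congruence subgroup the descriptions of $\D$ hold up to
algebraic extension, which is how they are stated in \cite{RZZ}. Our wording is
more careful in two places: $\Delta$ is inverted in part 1, and $f$ is allowed
to vary in part 4. Both are necessary, by Remark \ref{remsharp}.

The proofs in \cite{BZ,RZZ} first show that the field of all periods has
transcendence degree $13$. This takes Picard-Vessiot theory, the regularity of
the Gauss-Manin connection and the Zariski density of the monodromy group.
Fourier expansions are then used to remove $\tau$, and the Kodaira-Spencer map
to relate quasi-periods to derivatives. Fonseca \cite{Fo} obtains the
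independence statement without differential Galois theory, by showing that
$\HH$ has Zariski dense image in a moduli space of Abelian varieties with
frames. See \cite{CMY} for an explicit genus two moduli space of this kind.

The proof given here needs none of these tools. We keep the idea of testing a
relation along one $\Gamma$-orbit at a time, which underlies Fonseca's argument
and goes back in genus one to Mahler \cite{Ma}. The only density statement this
requires is Lemma \ref{lemrows}, and it follows from one matrix product. For
the generators we use two observations from \cite[\S3, Remark 2 and \S4,
Step 1]{BZ}: the derivatives $\pa_\tau t$ are quadratic in $P$, and $\Delta$ is
a modular form. We then solve for $Q$ directly in terms of
$\pa_\tau\log\Delta$. Logarithmic derivatives of modular forms also serve as
analogues of $E_2$ in \cite{KPSW,RZZ}.

\subsection{Application to open-closed GW theory}

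Let $\X$ be the crepant resolution of $\C^3/\Z_6$, where the weights are
$(1,1,4)$. Its mirror curve $C$ is the genus two curve with affine equation
\begin{equation}\label{eqnmirror}
1+X+Y+q_1X^2+q_2X^3+q_3X^6Y^{-1}=0\,.
\end{equation}
Let $\tau(q)$ be its period matrix. Let $\omega_{g,n}$ and $F_g$ be the open
and closed GW potentials, for the outer brane with zero framing used in
\cite{RZZ}. As in that paper, we regard them as the output of topological
recursion on $C$, by the Remodeling Theorem \cite{FLZ}.

\begin{thm}\label{thmGW}
Take $\Gamma=\Gamma(6)$ and evaluate all forms at $\tau(q)$. There is an
algebraic function $\mu$ of $q$ with the following properties.
\begin{enumerate}
\item For $n>0$ and $2g-2+n>0$, the potential $\omega_{g,n}$ is a polynomial in
$\mu$ of degree at most $2g-2+n$. Its coefficients are pull-backs of
meromorphic quasi-Jacobi forms under the Abel-Jacobi map based at a Weierstrass
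point.
\item For $g\geq2$, the potential $F_g$ is a linear combination of
quasi-modular forms, with coefficients rational in $\mu$ and in modular
functions.
\end{enumerate}
\end{thm}

This proves \cite[Theorem 1.6]{RZZ} if coefficients are taken in the function
field of a finite cover of the base of the mirror family. If that theorem is
read as saying that the coefficients are modular functions of $\tau$ alone,
then it is false. We show in Proposition \ref{propnecessary} that $\tau(q)$
determines neither $\omega_{0,3}$ nor any $F_g$ with $g\geq2$.

\subsection*{Organization of the paper}

Section \ref{secreview} lists the classical facts that we use. Section
\ref{secring} contains the whole proof of Theorem \ref{thmmain}. Section
\ref{secTR} proves Theorem \ref{thmGW} and shows that $\mu$ is needed.

\section{Review on periods and theta functions}\label{secreview}

Throughout, $\gamma=(a,b;c,d)\in\Gamma$ and $J=c\tau+d$. For a function $F$ on
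$\HH$ we arrange its first derivatives into the symmetric matrix $\pa_\tau F$
defined by $dF=\tr(\pa_\tau F\,d\tau)$.

\subsection{Periods and quasi-periods}

The field $K$ consists of all $\Gamma$-invariant meromorphic functions on $\HH$
\cite{BB}. The forms $dt_1,dt_2,dt_3$ are invariant, and they are a basis of
the meromorphic $1$-forms over the meromorphic functions. Comparing
coefficients gives
\begin{equation}\label{eqninvariant}
\{\Gamma\text{-invariant meromorphic $1$-forms}\}
=K\,dt_1\oplus K\,dt_2\oplus K\,dt_3\,.
\end{equation}

We index rows of period matrices by cycles and columns by differentials. The
bilinear relations of Riemann and Legendre say that $P$ is invertible, that
$PQ^t=QP^t$, and that the full period matrix has the form
\begin{equation}\label{eqnPi}
\Pi=\begin{pmatrix}\Pi_B(\omega)&\Pi_B(\eta)\\ \Pi_A(\omega)&\Pi_A(\eta)
\end{pmatrix}
=\begin{pmatrix}\tau P&\tau Q+2\pi iP^{-t}\\ P&Q\end{pmatrix}.
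\end{equation}
It is meromorphic on $\HH$. Since $\gamma$ acts on the cycles and fixes the
frame, we have $\Pi(\gamma\tau)=\gamma\,\Pi(\tau)$. The lower half of this
identity,
\begin{equation}\label{eqnrow}
(P,Q)(\gamma\tau)=(c,d)\,\Pi(\tau)\,,
\end{equation}
is \eqref{eqnPQ}. Consequently the symmetric matrix $E=P^{-1}Q$ satisfies
\begin{equation}\label{eqnE}
E(\gamma\tau)=E+2\pi i\,P^{-1}J^{-1}cP^{-t}\,.
\end{equation}
We shall also use the formula $d(\gamma\tau)=J^{-t}\,d\tau\,J^{-1}$.

\subsection{Theta functions and $\wp$-functions}

For $\gamma\in\Gamma(2)$, the theta transformation law \cite{Mu} reads
\[
\vartheta_\delta(J^{-t}z,\gamma\tau)
=\chi_\gamma(\tau)\,e^{\pi i\,z^tJ^{-1}cz}\,\vartheta_\delta(z,\tau)\,,
\]
with $\chi_\gamma$ nonzero and independent of $z$. Following Klein and Baker
\cite{Ba,BEL}, set
\begin{equation}\label{eqnsigma}
\sigma(u,\tau)=e^{-\frac12u^tEu}\,\vartheta_\delta(P^{-t}u,\tau)\,,\qquad
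\wp=(\wp_{ij})=-\pa_u^2\log\sigma\,.
\end{equation}
By \eqref{eqnPQ} and \eqref{eqnE} the two exponential factors cancel, so that
\begin{equation}\label{eqnsigmalaw}
\sigma(u,\gamma\tau)=\chi_\gamma(\tau)\,\sigma(u,\tau)\,,\qquad
\gamma\in\Gamma\cap\Gamma(2)\,.
\end{equation}
As in \cite{RZZ}, a \emph{meromorphic quasi-Jacobi form} is an element of
$\Rt\otimes K(\wp_{ij},\wp_{ijk})$, where $\wp_{ijk}=\pa_{u_k}\wp_{ij}$. In
several arguments $u$ we take sums of products of such elements.

\subsection{Genus two curves}\label{seccurves}

The facts in this subsection are used only in Section \ref{secTR}; see
\cite{Ba,BEL,Mu}. Consider a smooth curve $y^2=\sum_{j=0}^5b_jx^j$, with
involution $\iota(x,y)=(x,-y)$. Baker's frame
\[
\omega=(1,\ x)\frac{dx}{2y}\,,\qquad
\eta=(3b_5x^3+2b_4x^2+b_3x,\ b_5x^2)\frac{dx}{2y}
\]
satisfies \eqref{eqnPi}. Klein's formula for the Bergman kernel with vanishing
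$A$-periods is
\begin{equation}\label{eqnKlein}
\B(p_1,p_2)=\frac{G(x_1,x_2)+2y_1y_2}{(x_1-x_2)^2}\,
\frac{dx_1}{2y_1}\frac{dx_2}{2y_2}-\omega(p_1)\,E\,\omega(p_2)^t\,,
\end{equation}
where $G=\sum_{j=0}^2(x_1x_2)^j\big(2b_{2j}+b_{2j+1}(x_1+x_2)\big)$. By
Riemann's theorem, the Abel-Jacobi map $u=\phi(p)=\int_\infty^p\omega^t$ embeds
the curve as the zero divisor of $\sigma$, for a suitable odd $\delta$. To pull
back a quasi-Jacobi form as a differential, we substitute $u=\phi(p)$ and
multiply by $\phi^*du_1=\omega_1$ in each argument.

\section{The differential ring of quasi-modular forms}\label{secring}

\subsection{Relations among periods and quasi-periods}

For a $2\times4$ matrix $W=(c,d)$, let $\rho(W)$ be the upper right entry of
the antisymmetric matrix $cd^t-dc^t$. This is a nondegenerate quadratic form in
eight variables, so it is irreducible.

\begin{lem}\label{lemrows}
A polynomial $F\in\C[W]$ that vanishes on the lower half $(c,d)$ of every
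element of $\Gamma$ is divisible by $\rho$.
\end{lem}

\begin{proof}
Choose $N$ with $\Gamma(N)<\Gamma$. For symmetric $U,V,U'$ with entries in
$N\Z$, the matrix
\[
\begin{pmatrix}1&0\\U&1\end{pmatrix}
\begin{pmatrix}1&V\\0&1\end{pmatrix}
\begin{pmatrix}1&0\\U'&1\end{pmatrix}
=\begin{pmatrix}*&*\\U+(1+UV)U'&1+UV\end{pmatrix}
\]
lies in $\Gamma$. A polynomial vanishing on a lattice $(N\Z)^m\subset\C^m$ is
zero. Hence $F$ vanishes on the lower half of this matrix for all complex
symmetric $U,V,U'$.

Now let $\rho(c,d)=0$, with $d$ invertible and with distinct eigenvalues. Write
$d-1=g\Lambda g^{-1}$ with $\Lambda$ diagonal, and put
\[
U=g\Lambda g^t\,,\qquad V=(gg^t)^{-1}\,,\qquad U'=d^{-1}(c-U)\,.
\]
Then $d=1+UV$ and $c=U+dU'$. The matrices $U$ and $V$ are symmetric, and so is
$U'$, because $dU'd^t=cd^t-U-UVU$. Thus $F$ vanishes on a nonempty Zariski open
subset of the irreducible quadric $\rho=0$.
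\end{proof}

\begin{prop}\label{proprelations}
The substitution $W=(P,Q)$ gives an isomorphism $K[W]/(\rho)\cong K[P,Q]$.
\end{prop}

\begin{proof}
We know that $\rho(P,Q)=0$. Suppose that $F\in K[W]$ and $F(P,Q)=0$. Fix a
general point $\tau$, and let $F_\tau\in\C[W]$ be obtained by evaluating the
coefficients there. Since $F_{\gamma\tau}=F_\tau$, formula \eqref{eqnrow} gives
\[
F_\tau\big((c,d)\,\Pi(\tau)\big)=0\qquad\text{for all }\gamma\in\Gamma\,.
\]
By Lemma \ref{lemrows}, $\rho(W)$ divides $F_\tau(W\Pi(\tau))$. By
\eqref{eqnPi}, the matrix $\Pi(\tau)$ is invertible and
$\rho(W\Pi(\tau))=-2\pi i\,\rho(W)$. Hence $\rho$ divides $F_\tau$.
Divisibility by $\rho$ is a system of $\C$-linear conditions on the
coefficients of a polynomial. The coefficients of $F$ satisfy them at general
$\tau$, hence identically.
\end{proof}

\subsection{Generators and differential structure}

\begin{proof}[Proof of Theorem \ref{thmmain}]
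By \eqref{eqnPQ}, $\det P$ is a modular form of weight one, so
$R=K[(\det P)^{\pm1}]$. A rational section of $\mathcal V$ is $\omega v+\eta w$
with $v,w\in K^2$, and its coordinates are $Pv+Qw$ and $2\pi iP^{-t}w$.
Therefore $\RR=R[P]$ and $\Rt=R[P,Q]$. Since $Q=PE$, we also have
$\Rt^{\ev}=\RR^{\ev}[E]$.

\paragraph{Step 1. First derivatives.}
The symmetric matrix of $1$-forms $\Xi=P^t\,d\tau\,P$ is $\Gamma$-invariant,
and its three entries are linearly independent. By \eqref{eqninvariant} they
are another $K$-basis of the invariant $1$-forms. Thus $dt_k=\tr(M_k\Xi)$ for a
basis $M_1,M_2,M_3$ of the space $\Sym_2(K)$ of symmetric matrices. The map
$M\mapsto PMP^t$ on symmetric matrices has determinant $(\det P)^3$, and so
\begin{equation}\label{eqnfirst}
\pa_\tau t_k=PM_kP^t\,,\qquad \Delta\in K^\times\cdot(\det P)^3\,.
\end{equation}
We claim that
\begin{equation}\label{eqnmodularpart}
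K[\pa_\tau t,\Delta^{-1}]=\RR^{\ev}\,.
\end{equation}
The left side lies in the right by \eqref{eqnfirst}. It contains the entries of
$PMP^t$ for every $M\in\Sym_2(K)$. Hence it contains all the sums
$P_{ik}P_{jl}+P_{il}P_{jk}$, as well as $\det(PP^t)=(\det P)^2$. It contains
$(\det P)^{-3}$, and therefore $(\det P)^{\pm1}$. Each difference
$P_{ik}P_{jl}-P_{il}P_{jk}$ is $0$ or $\pm\det P$. So the left side contains
every $P_{ik}P_{jl}$, which proves the claim.

\paragraph{Step 2. Second derivatives.}
By \eqref{eqnfirst}, $\Delta$ has weight three, so $\gamma$ adds
$3\tr(J^{-1}c\,d\tau)$ to $d\log\Delta$. By \eqref{eqnE}, it adds
$2\pi i\tr(J^{-1}c\,d\tau)$ to $\tr(E\,\Xi)$. Therefore
$d\log\Delta-\frac{3}{2\pi i}\tr(E\,\Xi)$ is invariant, and it equals
$\tr(M\Xi)$ for some $M\in\Sym_2(K)$. Solving for $E$ gives
\begin{equation}\label{eqnsecond}
E=\frac{2\pi i}{3}\Big(P^{-1}\,\frac{\pa_\tau\Delta}{\Delta}\,P^{-t}-M\Big)\,.
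\end{equation}
A product of two entries of $P^{-1}$ lies in $\RR^{\ev}$. By
\eqref{eqnmodularpart} and \eqref{eqnsecond},
\begin{equation}\label{eqnchain}
\Rt^{\ev}=\RR^{\ev}[E]\subseteq K[\pa_\tau t,\pa^2_\tau t,\Delta^{-1}]
\subseteq\D[\Delta^{-1}]\,.
\end{equation}

\paragraph{Step 3. Closure under differentiation.}
The matrix $\Pi^{-1}d\Pi$ is invariant. By \eqref{eqninvariant},
\begin{equation}\label{eqnlinear}
\pa_{t_k}(P,Q)=(P,Q)N_k
\end{equation}
for some $4\times4$ matrices $N_k$ over $K$. Hence $\Rt^{\ev}$ is stable under
$\pa_t$. It contains $\pa_\tau t$, so by the chain rule it is stable under
$\pa_\tau$. It also contains $K$ and $\Delta^{-1}$. Thus both inclusions in
\eqref{eqnchain} are equalities.

As a module over $\Rt^{\ev}$, the ring $\Rt$ is generated by $1$ and the
entries of $P,Q$. By Proposition \ref{proprelations} both rings have
transcendence degree $7$ over $K$, hence $10$ over $\C$. The transcendence
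degree of $\RR$ over $K$ is at most $4$, so $\RR$ cannot contain all second
derivatives. This proves parts 1, 2 and 3.

\paragraph{Step 4. The theta function.}
By \eqref{eqnsigmalaw}, the ratios of the Taylor coefficients of $\sigma$ at
$u=0$ lie in $K$. Hence the degree zero term $\wp^{(0)}(u)$ of $\wp$ has
entries in $K(u_1/u_2)$. Taking the Hessian of the logarithm in
\eqref{eqnsigma}, with $u=P^tz$, we obtain
\[
T_\delta(z)=P\big(E-\wp^{(0)}(P^tz)\big)P^t\,.
\]
If $z=P^{-t}v$ and $v$ is not a pole of $\wp^{(0)}$, then $\wp^{(0)}(P^tz)$ has
entries in $K$, and so $\RR^{\ev}[T_\delta(z)]=\RR^{\ev}[E]$. If $z\neq0$ is
constant, then $u_1/u_2$ lies in the fraction field of $\RR^{\ev}$. It is not a
pole, being transcendental over $K$ by Proposition \ref{proprelations}. So in
this case the two rings have the same fraction field. Finally, the matrices
$\pa_\tau\log f$ generate $K[\pa_\tau t]$ over $K$. Part 4 now follows from
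\eqref{eqnmodularpart} and the equalities in \eqref{eqnchain}.
\end{proof}

\begin{rem}\label{remsharp}
The ring $\D$ itself is not stable under $\pa_t$. Indeed, $K[P,Q]$ is graded by
degree, by Proposition \ref{proprelations}. By \eqref{eqnlinear} and
\eqref{eqnfirst}, $\pa_t$ preserves the degree and $\pa_\tau$ raises it by two.
The elements of $\D$ of degree two are therefore $K$-linear combinations of
first derivatives, and lie in $K[P]$. Stability would force
$\pa_t\pa_\tau t$, and then $\pa_\tau^2t$, into $K[P]$, contradicting part 2.

A single $f$ does not suffice in part 4. Two symmetric matrices supply six
functions, while the transcendence degree over $K$ is seven. The three
functions $f=t_1,t_2,t_3$ do suffice.
\end{rem}

\section{Topological recursion on the mirror curve}\label{secTR}

\subsection{Geometry of the mirror curve}

Put $h=\frac12(1+X+q_1X^2+q_2X^3)$ and $w=Y+h$. Then \eqref{eqnmirror} becomes
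\begin{equation}\label{eqnsextic}
w^2=h^2-q_3X^6\,.
\end{equation}
We take $q$ generic. The map $X$ is the hyperelliptic cover, and its
ramification points are the six Weierstrass points. At these points $X$, $Y$
and $h$ are finite and nonzero. The differential $\lambda=\log Y\,dX/X$
satisfies, near each of them,
\[
\lambda-\iota^*\lambda=\log\psi\,\frac{dX}{X}\,,\qquad
\psi=\frac{Y}{\iota^*Y}=\frac{h-w}{h+w}\,,
\]
and $\log\psi$ has a simple zero there.

Let $\Gamma=\Gamma(6)$. The Jacobian locus is open in $S$, and it is a fine
moduli space of genus two curves with level six structure \cite{OS}. The
marking gives $C$ such a structure over a finite extension of $\C(q)$. Let
$\OO\subset K$ be the local ring of $S$ at the image of the classifying map,
and $L$ its residue field. Thus $L$ is the subfield of $\overline{\C(q)}$
consisting of the functions $f(\tau(q))$ with $f\in\OO$.

Since the level is even, the Weierstrass points of the universal curve are
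defined over $\OO$. Sending any one of them to infinity gives an equation
$y^2=\sum_{j=0}^5b_jx^j$ whose coefficients and roots lie in $\OO$. We use
Baker's frame for this equation. Its reduction is a model of $C$ over $L$.

\begin{lem}\label{lemlambda}
One has $\psi\in L(x,y)$. Moreover there are $\alpha\in L$ and
$\mu\in\overline{\C(q)}$ such that
\begin{equation}\label{eqnlambda}
\lambda-\iota^*\lambda=\frac{\log\psi\;dx}{(x-\alpha)\big(1+\mu(x-\alpha)\big)}\,.
\end{equation}
\end{lem}

\begin{proof}
Let $p_+$ be the point $X=Y=0$, which is not a Weierstrass point. From
\eqref{eqnmirror}, the divisor of $Y/X^3$ is $3p_+-3\iota p_+$. So the class
$p_+-\iota p_+\sim2p_+-K_C$ is a $3$-torsion point, and it is defined over $L$
because the level is divisible by three. The linear system $|2p_+|$ contains
only one divisor. Hence $p_+$ is fixed by every automorphism of
$\overline{\C(q)}$ over $L$, that is, $p_+$ is defined over $L$. The same holds
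for $\psi$, which is determined by its divisor $6p_+-6\iota p_+$ and its value
$1$ at the Weierstrass points.

Put $\alpha=x(p_+)$. The function $1/X$ is a M\"obius transform of $x$ with its
pole at $\alpha$. It is therefore proportional to $\mu+1/(x-\alpha)$ for some
$\mu$, and this gives \eqref{eqnlambda}.
\end{proof}

\subsection{Modularity of the potentials}

The recursion of Eynard and Orantin \cite{EO} starts from $\omega_{0,1}=0$ and
$\omega_{0,2}=\B$. With $I=\{1,\dots,n\}$ and $r$ running over the Weierstrass
points, it reads
\begin{align}
\omega_{g,n+1}(p_0,p_I)=\sum_r\Res_{p\to r}\,&
\frac{\int_p^{\iota p}\B(p_0,\cdot)}{2(\lambda-\iota^*\lambda)(p)}
\Big(\omega_{g-1,n+2}(p,\iota p,p_I)\nonumber\\
&+\sum_{\substack{g_1+g_2=g\\ I_1\sqcup I_2=I}}
\omega_{g_1,|I_1|+1}(p,p_{I_1})\,\omega_{g_2,|I_2|+1}(\iota p,p_{I_2})\Big)\,.
\label{eqnTR}
\end{align}
For $g\geq2$ one sets
$F_g=(2-2g)^{-1}\sum_r\Res_{p\to r}\Phi\,\omega_{g,1}$, where $\Phi$ is a local
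primitive of $\lambda$. The Remodeling Theorem \cite{FLZ} states that, up to
sign and under the mirror maps, $F_g$ is the closed GW potential of $\X$, and
the expansion of $\omega_{g,n}$ at $(X,Y)=(0,-1)$ is the differential, in each
argument, of the open one.

The argument below follows the normalization term of $\B$ through the
recursion, as is done in \cite{EO,FRZZ,RZZ}.

\begin{proof}[Proof of Theorem \ref{thmGW}]
Write $p_i=(x_i,y_i)$ and $E=E(\tau(q))$.

\paragraph{Step 1. Open potentials.}
We show by induction on $\chi=2g-2+n>0$ that
\begin{equation}\label{eqnshape}
\omega_{g,n}\in L[E,\mu][x_1,y_1^{\pm1},\dots,x_n,y_n^{\pm1}]\cdot
\omega_1(p_1)\cdots\omega_1(p_n)\,,
\end{equation}
with degree at most $\chi$ in $\mu$. Use the local coordinate $\zeta=y$ at a
finite Weierstrass point $(e,0)$, and $\zeta=x^2/y$ at infinity. Then
$\iota^*\zeta=-\zeta$, and $x$, $y$, $\log\psi$ are Laurent series in $\zeta$
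over $L$.

Expand the integrand of \eqref{eqnTR} in $\zeta(p)$. By \eqref{eqnKlein}, the
coefficients of $\B(p,\iota p)$ lie in $L[E]$. Those of $\B(p_i,p)$ lie in
$L[E][x_i,y_i^{\pm1}]\,\omega_1(p_i)$, because $x_i-e$ divides $y_i^2$. The same
is true of $\int_p^{\iota p}\B(p_i,\cdot)$, by termwise integration. By
\eqref{eqnlambda}, the coefficients of $1/(\lambda-\iota^*\lambda)$ lie in
$L+L\mu$. The remaining factors are covered by the induction hypothesis, and in
each term their total degree in $\mu$ is at most $\chi-1$. Taking the residue
proves \eqref{eqnshape}.

\paragraph{Step 2. Passage to Jacobi forms.}
Write $\sigma_i=\pa_{u_i}\sigma$. Differentiating $\sigma(\phi(p))=0$ gives
$\sigma_1+x\sigma_2=0$ on $\phi(C)$. The gradient of $\sigma$ does not vanish
on this smooth divisor, so $\sigma_2\neq0$ wherever $x$ is finite. Since
$\sigma^2\wp_{ij}=\sigma_i\sigma_j-\sigma\sigma_{ij}$, the function
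$\xi=-\wp_{12}/\wp_{22}$ is holomorphic near such points. Using
$2y=dx/\omega_1$ we get
\[
x=\phi^*\xi\,,\qquad 2y=\phi^*(\pa_{u_1}\xi+\xi\,\pa_{u_2}\xi)\,.
\]
Elements of $L$ are values of modular functions, and the entries of $E$ are
values of quasi-modular forms. So \eqref{eqnshape} proves part 1.

\paragraph{Step 3. Closed potentials.}
By \eqref{eqnKlein}, $\B(p_0,p)+\B(\iota p_0,p)=dx_0\,dx/(x_0-x)^2$, whose
integral from $p$ to $\iota p$ vanishes. Hence \eqref{eqnTR} gives
$\iota^*\omega_{g,1}=-\omega_{g,1}$. In the formula for $F_g$ we may therefore
replace $\Phi$ by $\frac12(\Phi-\iota^*\Phi)$. This is the primitive of
$\frac12(\lambda-\iota^*\lambda)$ that vanishes at $r$, and it lies in
$L(\mu)[[\zeta]]$ by \eqref{eqnlambda}. Thus $F_g\in L(\mu)[E]$, which is
part 2.
\end{proof}

\subsection{The extra parameter}

Lemma 4.1 of \cite{RZZ} asserts that $q_1,q_2,q_3$ are modular functions, which
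would make $\mu$ superfluous. However, the parameters of this geometry are
known to consist of two moduli and a mass \cite{KPSW,CGM}. In fact $C$ is the
$SU(3)$ Seiberg-Witten curve, whose periods sweep out only a surface in $\HH$;
compare \cite{AFM}.

\begin{prop}\label{propnecessary}
The period matrix $\tau(q)$ is constant along the vector field
\[
\mathcal L=(2q_1-\tfrac23)\,\pa_{q_1}+(3q_2-\tfrac13q_1)\,\pa_{q_2}
+6q_3\,\pa_{q_3}\,.
\]
None of $\mu$, $\omega_{0,3}$ and $F_g$ $(g\geq2)$ is constant along it.
\end{prop}

\begin{proof}
In the coordinate $Z=1/X+1/3$, equation \eqref{eqnsextic} becomes
\[
(2w/X^3)^2=(Z^3+v_2Z+v_3)^2-4q_3\,,\qquad
v_2=q_1-\tfrac13\,,\quad v_3=q_2-\tfrac13q_1+\tfrac2{27}\,.
\]
The flow of $\mathcal L$ is
$(v_2,v_3,q_3)\mapsto(\kappa^2v_2,\kappa^3v_3,\kappa^6q_3)$. The curves along
an orbit are identified by $Z\mapsto\kappa Z$. So $\tau$ is constant along the
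orbit, and so are the elements of $L$. On the fixed curve, $1/X$ becomes
$\kappa Z-1/3$. Its zero moves with $\kappa$, so $\mu$ is not constant.

By \eqref{eqnTR} we have
$\omega_{0,3}=\sum_rc_r\,\beta_r(p_1)\beta_r(p_2)\beta_r(p_3)$, where
$\beta_r=\B(\cdot,p)/d\zeta(p)|_{p=r}$ has its only pole at $r$. For $r=(e,0)$,
formula \eqref{eqnlambda} gives $c_r\in L^\times\cdot(1+\mu(e-\alpha))$. Hence
$\omega_{0,3}$ is not constant either.

For $F_g$ we use its GW expansion. The large radius coordinates are $s_1=q_1$,
$s_2=q_2/q_1^2$ and $s_3=q_3/q_2^2$. The exponentiated K\"ahler parameters are
$s_i(1+O(s))$, so $F_g$ is a power series in $s$. With
$\theta_i=s_i\pa_{s_i}$ one computes
\[
3s_1s_2\,\mathcal L=(6s_1s_2-2s_2)\,\theta_1+(4s_2-3s_1s_2-1)\,\theta_2
+2\theta_3\,.
\]
Thus $\mathcal LF_g=0$ would force the coefficient of the monomial $s_3$ in
$F_g$ to vanish. The corresponding curve class has degree $-2$ on the
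noncompact exceptional divisor $\mathbb P^1\times\C$ of $\X$, and the curves in
this class are the fibres $\mathbb P^1$. So the coefficient is, up to sign, the
genus $g$, degree one invariant of the local curve
$\OO_{\mathbb P^1}\oplus\OO_{\mathbb P^1}(-2)$ with a Calabi-Yau torus action.
By \cite{BP,LLLZ}, the generating series of these invariants is, up to sign,
\[
\frac1{(2\sin(\hbar/2))^2}=\hbar^{-2}+\sum_{g\geq1}
\frac{|B_{2g}|}{2g\,(2g-2)!}\,\hbar^{2g-2}\,,
\]
where $B_{2g}$ are the Bernoulli numbers. None of these coefficients is zero.
\end{proof}

\begin{thebibliography}{KPSW}

\bibitem[AFM]{AFM} J.~Aspman, E.~Furrer and J.~Manschot,
\emph{Elliptic loci of $SU(3)$ vacua}, arXiv:2010.06598.

\bibitem[BB]{BB} W.~L.~Baily and A.~Borel,
\emph{Compactification of arithmetic quotients of bounded symmetric domains},
Ann. of Math. \textbf{84} (1966), 442--528.

\bibitem[Ba]{Ba} H.~F.~Baker,
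\emph{An introduction to the theory of multiply periodic functions},
Cambridge University Press, 1907.

\bibitem[BZ]{BZ} D.~Bertrand and W.~Zudilin,
\emph{On the transcendence degree of the differential field generated by Siegel
modular forms}, J. Reine Angew. Math. \textbf{554} (2003), 47--68.

\bibitem[BP]{BP} J.~Bryan and R.~Pandharipande,
\emph{The local Gromov-Witten theory of curves},
J. Amer. Math. Soc. \textbf{21} (2008), 101--136.

\bibitem[BEL]{BEL} V.~M.~Buchstaber, V.~Z.~Enolskii and D.~V.~Leykin,
\emph{Kleinian functions, hyperelliptic Jacobians and applications},
Rev. Math. Math. Phys. \textbf{10} (1997).

\bibitem[CMY]{CMY} J.~Cao, H.~Movasati and S.-T.~Yau,
\emph{Gauss-Manin connection in disguise: genus two curves}, arXiv:1910.07624.

\bibitem[CGM]{CGM} S.~Codesido, J.~Gu and M.~Mari\~no,
\emph{Operators and higher genus mirror curves}, arXiv:1609.00708.

\bibitem[EO]{EO} B.~Eynard and N.~Orantin,
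\emph{Invariants of algebraic curves and topological expansion},
Commun. Number Theory Phys. \textbf{1} (2007), 347--452.

\bibitem[FLZ]{FLZ} B.~Fang, C.-C.~M.~Liu and Z.~Zong,
\emph{On the remodeling conjecture for toric Calabi-Yau 3-orbifolds},
J. Amer. Math. Soc. \textbf{33} (2020), 135--222.

\bibitem[FRZZ]{FRZZ} B.~Fang, Y.~Ruan, Y.~Zhang and J.~Zhou,
\emph{Open Gromov-Witten theory of $K_{\mathbb P^2}$,
$K_{\mathbb P^1\times\mathbb P^1}$, $K_{W\mathbb P[1,1,2]}$, $K_{\mathbb F_1}$
and Jacobi forms}, Comm. Math. Phys. \textbf{369} (2019), 675--719.

\bibitem[Fo]{Fo} T.~J.~Fonseca,
\emph{Higher Ramanujan equations and periods of abelian varieties},
arXiv:1807.11044; see also arXiv:1703.02954, \S7.

\bibitem[KZ]{KZ} M.~Kaneko and D.~Zagier,
\emph{A generalized Jacobi theta function and quasimodular forms},
in: The moduli space of curves, Birkh\"auser, 1995, 165--172.

\bibitem[KPSW]{KPSW} A.~Klemm, M.~Poretschkin, T.~Schimannek and
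M.~Westerholt-Raum,
\emph{Direct integration for mirror curves of genus two and an almost
meromorphic Siegel modular form}, arXiv:1502.00557.

\bibitem[LLLZ]{LLLZ} J.~Li, C.-C.~M.~Liu, K.~Liu and J.~Zhou,
\emph{A mathematical theory of the topological vertex},
Geom. Topol. \textbf{13} (2009), 527--621.

\bibitem[Ma]{Ma} K.~Mahler,
\emph{On algebraic differential equations satisfied by automorphic functions},
J. Austral. Math. Soc. \textbf{10} (1969), 445--450.

\bibitem[Mu]{Mu} D.~Mumford,
\emph{Tata lectures on theta I, II}, Birkh\"auser, 1983 and 1984.

\bibitem[OS]{OS} F.~Oort and J.~Steenbrink,
\emph{The local Torelli problem for algebraic curves},
in: Journ\'ees de g\'eom\'etrie alg\'ebrique d'Angers,
Sijthoff \& Noordhoff, 1980, 157--204.

\bibitem[RZZ]{RZZ} Y.~Ruan, Y.~Zhang and J.~Zhou,
\emph{Genus two quasi-Siegel modular forms and Gromov-Witten theory of toric
Calabi-Yau threefolds}, arXiv:1911.07204.

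\end{thebibliography}

\end{document}
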